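\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[DIV=12]{typearea}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Fibonacci Positivity via a Single Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov and Scott classified the parameter sequences at which all of Okada's
biserial clone Schur functions are positive, and found that they come in two
types, divergent and convergent. We give a short proof of this theorem from
the definitions. All the determinants involved solve one three-term
recurrence, and the quotient of any of these solutions by a positive one is
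monotone. The proof uses no total positivity, and treats both types and both
implications at once.

The same observation merges the two types into one family, parametrized by
nonnegative sequences whose increments are at least $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Positive harmonic functions on a branching graph tie its combinatorics to
probability and to representation theory. For the Young lattice, the extremal
harmonic functions come from nonnegative specializations of Schur functions,
which are listed by the Edrei--Thoma theorem \cite{Edr52}, \cite{Tho64}.

\smallskip

The \emph{Young--Fibonacci lattice} $\mathbb{YF}$ \cite{Fom88}, \cite{Sta88}
has its own version of Schur functions, the \emph{clone Schur functions} of
Okada \cite{Oka94}. They enter the description of the Martin boundary of
$\mathbb{YF}$ \cite{GK00} and the structure theory of the Okada algebras
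\cite{HS26}. Petrov and Scott \cite{PS24} determined when all the biserial
clone Schur functions are positive, and built a theory of random Fibonacci
words on this classification.

\smallskip

Their proof \cite[Section~4]{PS24}, the only one we know of, first recasts the
problem as total positivity of a family of tridiagonal matrices. It obtains
coordinates from the Fomin--Zelevinsky factorization \cite{FZ99} and removes
half of them by a scaling identity. It then evaluates two doubly indexed
families of determinants, and proves necessity and sufficiency separately for
each of the two types. We show that one recurrence does all of this work. Our
contributions are the following.

\smallskip\noindent
\textbf{1.~A short proof of the classification.}
After division by a fixed solution of the recurrence, each sequence of
determinants becomes monotone. Its positivity is therefore decided by its
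limit, and the resulting inequality is the theorem.

\smallskip\noindent
\textbf{2.~A common parametrization of the two types.}
The convergent type is defined by infinitely many coupled inequalities between
infinite series. Dividing by a different solution turns them into the linear
inequalities of the divergent type. This second result is not needed for the
first.

\subsection{Clone Schur functions and the classification theorem}

Let $\vec x=(x_1,x_2,\ldots)$ and $\vec y=(y_1,y_2,\ldots)$ be complex
sequences. For $n,\ell,m\ge0$, set
\begin{equation*}
A_n\coloneqq\det\underbrace{\begin{pmatrix}
x_1&y_1&0&\cdots\\ 1&x_2&y_2&\\ 0&1&x_3&\\ \vdots&&&\ddots
\end{pmatrix}}_{n\times n},
\qquad
B_\ell(m)\coloneqq\det\underbrace{\begin{pmatrix}
y_{m+1}&x_{m+1}y_{m+2}&0&\cdots\\ 1&x_{m+3}&y_{m+3}&\\
0&1&x_{m+4}&\\ \vdots&&&\ddots
\end{pmatrix}}_{(\ell+1)\times(\ell+1)}.
\end{equation*}
Both matrices are tridiagonal, and $A_0=1$. The elements of $\mathbb{YF}$ are
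the finite words $w$ in the letters $1$ and $2$, and $|w|$ stands for the sum
of the letters. The \emph{biserial clone Schur functions}
$s_w=s_w(\vec x\,|\,\vec y\,)$ are given by
\begin{equation}\label{eq:clone}
s_{1^n}\coloneqq A_n,\qquad s_{1^\ell2v}\coloneqq B_\ell(|v|)\,s_v .
\end{equation}
The pair $(\vec x,\vec y\,)$ is \emph{Fibonacci positive} if $s_w>0$ for
every $w\in\mathbb{YF}$.

For a positive sequence $\vec t=(t_1,t_2,\ldots)$, put $t_0\coloneqq0$ and
\begin{equation*}
S_m\coloneqq t_m+t_mt_{m+1}+t_mt_{m+1}t_{m+2}+\cdots\in(0,\infty],
\qquad m\ge1 .
\end{equation*}
Since $S_m=t_m(1+S_{m+1})$, these sums are all finite or all infinite. With
the convention $0\cdot\infty=0$, let
\begin{equation}\label{eq:Binfty}
B_\infty(m)\coloneqq t_{m+1}+(t_{m+1}-t_m-1)\,S_{m+2}\in[-\infty,\infty],
\qquad m\ge0 .
\end{equation}

\begin{definition}[{\cite[Definition~4.6]{PS24}}]\label{def:types}
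The positive sequence $\vec t$ is of
\begin{enumerate}[$\bullet$]
\item \emph{divergent type} if $t_{m+1}\ge1+t_m$ for all $m\ge0$
(which forces $S_1=\infty$);
\item \emph{convergent type} if $S_1<\infty$ and $B_\infty(m)\ge0$ for all
$m\ge0$.
\end{enumerate}
\end{definition}

The series denoted by $A_\infty(m)$ in \cite{PS24} is our $1+S_m$.

\begin{theorem}[{Petrov--Scott \cite[Theorem~4.12]{PS24}}]\label{thm:main}
A pair $(\vec x,\vec y\,)$ is Fibonacci positive if and only if
\begin{equation}\label{eq:ct}
x_k=c_k\,(1+t_{k-1}),\qquad y_k=c_k\,c_{k+1}\,t_k,\qquad k\ge1,
\end{equation}
for a positive sequence $\vec c$ and a sequence $\vec t$ of divergent or
convergent type. This representation is unique, with $c_k=A_k/A_{k-1}$ and
$t_k=y_kA_{k-1}/A_{k+1}$.
\end{theorem}

\begin{remark}
We follow the numbering of the arXiv text of \cite{PS24}. The restatement of
the result as Theorem~1.1 there has two misprints. It leaves out $m=0$ in the
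divergent case, which would admit $t_k=k-\frac12$, where $s_{12}<0$. It also
reverses the inequality in the convergent case, which would admit
$t_k\equiv\frac12$, where $s_{121}=0$. Theorem~\ref{thm:main} is the version
stated and proved in the body of that paper.
\end{remark}

\subsection{Merging the two types}

The convention $t_0=0$ is what splits the classification in two. If the zeroth
parameter is left free, then no series are needed.

\begin{theorem}\label{thm:uniform}
A pair $(\vec x,\vec y\,)$ is Fibonacci positive if and only if
\begin{equation}\label{eq:du}
x_k=d_k\,(1+u_{k-1}),\qquad y_k=d_k\,d_{k+1}\,u_k,\qquad k\ge1,
\end{equation}
for real sequences $\vec d=(d_1,d_2,\ldots)$ and $\vec u=(u_0,u_1,\ldots)$
such that
\begin{equation}\label{eq:cone}
u_0\ge0,\qquad u_k\ge1+u_{k-1},\qquad d_k>0,\qquad k\ge1 .
\end{equation}
These sequences are unique. The type is divergent when $u_0=0$, and convergent
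when $u_0>0$.
\end{theorem}

\subsection*{Outline of the paper}

Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}.
We prove Theorem~\ref{thm:uniform} in Section~\ref{sec:uniform}, and draw
three consequences from it in Section~\ref{sec:examples}.
Section~\ref{sec:remarks} traces the ingredients to their sources.

\section{Characterization of Fibonacci Positivity}\label{sec:proof}

In this section, we derive Theorem~\ref{thm:main} from the recurrence
\begin{equation}\label{eq:rec}
f_{n+1}=x_{n+1}f_n-y_nf_{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1. One recurrence.}
By \eqref{eq:clone}, each $s_w$ is a product of the determinants $A_n$ and
$B_\ell(m)$, while $s_{1^n}=A_n$ and $s_{1^\ell21^m}=B_\ell(m)A_m$. So
Fibonacci positivity means that all these determinants are positive.

Expansion along the last row shows that $(A_n)$ solves \eqref{eq:rec} for
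$n\ge1$, and that the sequence
\begin{equation}\label{eq:f}
(f_{m+1},f_{m+2},f_{m+3},\ldots)\coloneqq
\bigl(x_{m+1},B_0(m),B_1(m),\ldots\bigr)
\end{equation}
solves it for $n\ge m+2$. Here $B_0(m)=y_{m+1}$, and the case $n=m+2$ reads
$B_1(m)=x_{m+3}y_{m+1}-y_{m+2}x_{m+1}$.

\medskip\noindent
\textbf{Step 2. The parameters.}
For nonzero $c_k$, equations \eqref{eq:ct} are equivalent to
\begin{equation*}
c_1=x_1,\qquad c_{n+1}=x_{n+1}-\frac{y_n}{c_n},\qquad
t_n=\frac{y_n}{c_nc_{n+1}},\qquad n\ge1 .
\end{equation*}
The first two say that the products $c_1\cdots c_n$ solve \eqref{eq:rec} with
initial values $1,x_1$, that is, $c_1\cdots c_n=A_n$. Hence positive
$\vec c,\vec t$ satisfying \eqref{eq:ct} exist exactly when all $A_n$ and all
$y_n=B_0(n-1)$ are positive, and they are then given by the stated formulas.
We may thus assume \eqref{eq:ct} with positive $\vec c,\vec t$, and ask when
all $B_\ell(m)$ are positive.

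\medskip\noindent
\textbf{Step 3. Monotonicity.}
Fix $m\ge0$, take $f$ from \eqref{eq:f}, and let
$g_n\coloneqq f_n/(c_{m+1}\cdots c_n)$. By \eqref{eq:ct}, the initial values
and the recurrence become
\begin{equation*}
g_{m+1}=1+t_m,\qquad g_{m+2}=t_{m+1},\qquad
g_{n+1}-g_n=t_n\,(g_n-g_{n-1}),\quad n\ge m+2 .
\end{equation*}
So $g$ starts positive, and is either nondecreasing or strictly decreasing.
Such a sequence stays positive if and only if its limit is nonnegative.
Adding up the increments gives
\begin{equation*}
\lim_{n\to\infty}g_n
=t_{m+1}+(t_{m+1}-t_m-1)(t_{m+2}+t_{m+2}t_{m+3}+\cdots)=B_\infty(m).
\end{equation*}
Therefore $(\vec x,\vec y\,)$ is Fibonacci positive if and only if
$B_\infty(m)\ge0$ for all $m\ge0$. For $S_1<\infty$ this is the definition of
the convergent type. For $S_1=\infty$ it says that $t_{m+1}-t_m-1\ge0$ for all
$m\ge0$, which is the definition of the divergent type.
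\end{proof}

\section{A Common Parametrization of the Two Types}\label{sec:uniform}

Here we prove Theorem~\ref{thm:uniform} by repeating the division in Step~3,
which did not use $t_0=0$. Suppose that \eqref{eq:du} holds with $d_k>0$, and
let $h_n\coloneqq d_1\cdots d_n$, $h_0\coloneqq1$. A sequence $f$ satisfies
\eqref{eq:rec} at an index $n\ge1$ if and only if $g=f/h$ satisfies
\begin{equation}\label{eq:increments}
g_{n+1}-g_n=u_n\,(g_n-g_{n-1}).
\end{equation}
In particular, $h$ itself solves \eqref{eq:rec}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
\textbf{Step 1. Sufficiency.}
Assume \eqref{eq:du}--\eqref{eq:cone}. The sequence $A_n/h_n$ begins with
$1\le1+u_0$. For $f$ as in \eqref{eq:f}, the sequence $h_mf_n/h_n$ begins with
$1+u_m\le u_{m+1}$. By \eqref{eq:increments} both are nondecreasing, so all
$A_n$ and $B_\ell(m)$ are positive.

\medskip\noindent
\textbf{Step 2. Necessity.}
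Take $\vec c,\vec t$ from Theorem~\ref{thm:main}. For the divergent type, let
$d_k=c_k$ and $u_k=t_k$, so that $u_0=0$. For the convergent type, put
$S_0\coloneqq0$ and
\begin{equation}\label{eq:dictionary}
d_k\coloneqq\frac{c_k\,S_k}{1+S_k}\quad(k\ge1),\qquad
u_k\coloneqq\frac{1+S_k}{S_{k+1}}\quad(k\ge0),
\end{equation}
so that $u_0=1/S_1>0$. From $S_k=t_k(1+S_{k+1})$, $k\ge0$, we get
\begin{equation*}
1+u_{k-1}=(1+t_{k-1})\,\frac{1+S_k}{S_k},\qquad
u_k=t_k\,\frac{1+S_k}{S_k}\cdot\frac{1+S_{k+1}}{S_{k+1}},\qquad k\ge1 .
\end{equation*}
These identities turn \eqref{eq:ct} into \eqref{eq:du}. Moreover,
\eqref{eq:Binfty} can be written as $B_\infty(m)=S_{m+1}-(1+t_m)S_{m+2}$,
whence
\begin{equation*}
\frac{u_{m+1}}{1+u_m}=\frac{S_{m+1}}{(1+t_m)\,S_{m+2}}\ge1,\qquad m\ge0 .
\end{equation*}

\medskip\noindent
\textbf{Step 3. Uniqueness.}
Let $(\vec d,\vec u)$ and $(\vec d\,',\vec u\,')$ both satisfy
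\eqref{eq:du}--\eqref{eq:cone}. The positive sequence $g=h'/h$ obeys
\eqref{eq:increments}, where $u_n\ge1$. If $d_1'<d_1$, then all increments of
$g$ are at most $g_1-g_0<0$, contradicting positivity. By symmetry,
$d_1'=d_1$. Equations \eqref{eq:du} now determine $u_0=x_1/d_1-1$, and then
recursively $d_{k+1}=x_{k+1}-y_k/d_k$ and $u_k=y_k/(d_kd_{k+1})$. So the
sequences from Step~2 are the only ones, which also proves the claim about the
types.
\end{proof}

\section{Examples and Properties}\label{sec:examples}

We now apply Theorem~\ref{thm:uniform} to specializations of convergent type.
The first two statements are known. The original proof of the first one
counts sign changes in the coefficients of auxiliary polynomials.

\begin{corollary}[{Shifted Charlier specialization
\cite[Proposition~6.7]{PS24}}]
Let $0<\rho\le1$ and $\sigma>1$. The pair $x_k=k+\rho+\sigma-2$,
$y_k=\rho\,(k+\sigma-1)$ is Fibonacci positive of convergent type.
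\end{corollary}
\begin{proof}
Take $d_k=\rho$ and $u_k=(k+\sigma-1)/\rho$.
\end{proof}

\begin{corollary}[{Left shift \cite[Proposition~5.8]{PS24}}]
Deleting the first $r\ge1$ terms from both sequences of a Fibonacci positive
pair yields a Fibonacci positive pair of convergent type.
\end{corollary}
\begin{proof}
Delete the first $r$ terms of $\vec d$ and $\vec u$. The new zeroth parameter
is $u_r\ge r>0$.
\end{proof}

For the convergent type, \cite[Proposition~5.5]{PS24} gives
$\limsup m\,t_m\le1$, and \cite[Remark~5.7]{PS24} leaves open whether $m\,t_m$
must converge. The answer is negative.

\begin{corollary}
For the convergent type, $t_{m+1}u_m\to1$ as $m\to\infty$. Consequently
$\limsup m\,t_m\le1$, but $m\,t_m$ need not have a limit.
\end{corollary}
\begin{proof}
By \eqref{eq:dictionary} we have $S_{m+1}=(1+S_m)/u_m$, where $u_m\ge m$. Thus
$S_{m+1}\le(1+S_m)/2$ for $m\ge2$, so $S_m$ is bounded, and the same identity
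then gives $S_m\to0$. Hence
\begin{equation*}
t_{m+1}u_m=\frac{1+S_m}{1+S_{m+2}}\longrightarrow1 ,
\end{equation*}
and the upper bound follows from $u_m\ge m$. Finally, the choice $d_k=1$,
$u_m=m+2^{\lfloor\log_2(m+1)\rfloor}$ satisfies \eqref{eq:cone} with $u_0=1$.
Here $u_m/m$ tends to $2$ along $m=2^j-1$, and to $3/2$ along $m=2^j-2$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We finish by indicating what is owed to earlier work. None of the results
cited here is assumed in the proofs above.

\subsection{Relation to the original proof}

The coordinates $\vec c,\vec t$, the quantity $B_\infty(m)$, and the idea of
testing positivity at $\ell=\infty$ are due to Petrov and Scott. They deduce
the formulas for $c_k$ and $t_k$ from the factorization theorem
\cite[Proposition~4.4]{PS24}, whereas we use these formulas in its place. The
three-term recurrences for the determinants are also known. They appear in
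noncommutative form in \cite[Section~5]{GK00}, and the one for $B_\ell(m)$ is
used for asymptotics in \cite[Section~13]{PS24}. The saving comes from
indexing all the determinants as solutions of the same equation
\eqref{eq:rec}, with $x_{m+1}$ placed in front as in \eqref{eq:f}, and then
taking quotients.

\subsection{Chain sequences and birth--death chains}

Division by a known solution is the classical reduction of order, or, in
probabilistic terms, a Doob transform. Positivity of a single solution of a
three-term recurrence is studied through minimal solutions in, for example,
\cite{PWW23}.

The substitution \eqref{eq:dictionary} is taken from Wall's theory of chain
sequences \cite{Wal48}, \cite[Chapter~III]{Chi78}. We have
\begin{equation*}
\frac{y_k}{x_kx_{k+1}}=(1-p_{k-1})\,p_k
\qquad\text{both for}\quad p_k=\frac{t_k}{1+t_k}
\quad\text{and for}\quad p_k=\frac{u_k}{1+u_k}.
\end{equation*}
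These are, respectively, the minimal and the maximal parameter sequences, and
$S_1=\infty$ is Wall's criterion for them to coincide. See \cite{vD16} for the
translation into birth and death rates. In this language,
Theorem~\ref{thm:uniform} says that Fibonacci positivity is a system of linear
inequalities on the odds $p_k/(1-p_k)$ of the maximal parameters. To our
knowledge, this has not been noted before.

\end{document}
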